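# Power evaluation of health and productivity without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Moreno-Ternero and Østerdal (2026) derive the evaluation function $\sum_i\varphi(a_i,p_i)t_i^\gamma$, with $0<\gamma<1$ and $0\le\varphi\le1$, from time scale independence and eight core axioms. This paper replaces three of those axioms, including continuity, by a weak trade-off condition that the core axioms imply. Every preference satisfying the resulting axioms refines a power rule with exponent in $[-\infty,1]$, and those having an evaluation function are characterized exactly. Logarithms, negative exponents and states worse than death all appear, with zero lifetimes kept in the domain. For measurable evaluation functions, anonymity, separability and time scale independence alone force a common power form, up to absolute priorities, in every comparison that leaves one individual unaffected. That proviso cannot be removed for a fixed population, but it disappears when preferences are consistent across population sizes.

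## 1 Introduction

A policymaker who ranks health interventions must decide how much priority short lives receive, and how time in poor health or with low productivity counts. Power functions of lifetime give a tractable answer. Østerdal (2005) and Hougaard et al. (2013) gave them axiomatic foundations. Hansen et al. (2026), henceforth HMØ, do so in a model with productivity. Their Theorem 3 states that eight core axioms and time scale independence characterize

$$\sum_{i=1}^n\varphi(a_i,p_i)\,t_i^\gamma,\qquad 0<\gamma<1,\quad 0\le\varphi\le 1, \tag{1}$$

where $a_i$ is health, $p_i$ is productivity, $t_i$ is lifetime, and $\varphi$ satisfies some continuity and dominance conditions.

HMØ point out several limitations of this result. It excludes $\gamma\le0$, although they report that the median respondent of Robson et al. (2024), in a related model, has an inequality aversion corresponding to an exponent of $-2.17$. They suggest removing zero lifetimes from the domain, as Moreno-Ternero and Østerdal (2017) do. The result also excludes states worse than death, for which their method of equivalent lifetimes is unavailable. Finally, it treats productivity as bounded and health as constant over life.

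Social choice theory has studied related questions when each individual is described by one number. The continuous power representation goes back to Burk (1936), and Blackorby and Donaldson (1982) extend it to negative utilities. Without continuity, Deschamps and Gevers (1978) obtain leximin or a refinement of utilitarianism under affine invariance. Roberts (1980) develops one-way representations, Segal and Sobel (2002) obtain min, max and sum from partial separability, and Nakada and Sakamoto (2024) study discontinuous separable orderings with thresholds. The first step in the proof of Theorem 2 below is a dichotomy of this familiar kind. It is proved directly, but no novelty is claimed for it. The contribution here concerns comparisons across arbitrary states of health and productivity, zero lifetimes, and the passage to exact representations.

This paper determines what time scale independence implies when the core axioms are weakened or removed. The results are as follows.

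- Among fully healthy and productive individuals with positive lifetimes, continuity follows from the other axioms once any evaluation function exists (Theorem 1).
- Replace continuity, the superiority of full health and productivity, and the desirability of positive lifetime by one weak trade-off axiom. Then preferences refine a power rule with $\gamma\in[-\infty,1]$, and every such exponent occurs (Theorem 2).
- Those among these preferences that have an evaluation function form two explicit families, which together cover all real $\gamma<1$ (Theorem 3).
- Keep only anonymity, separability and time scale independence. Then a measurable evaluation function in which lifetime matters follows a power rule within priority tiers whenever one individual is unaffected (Theorem 4). With consistency across population sizes this becomes an exact characterization (Theorem 5).

The hypotheses of Theorems 2–4 are strictly weaker than those behind (1). Proposition 1 gives counterexamples to the natural further strengthenings.

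Section 2 sets out the model and the baseline result. Section 3 treats power evaluation functions, and Section 4 allows absolute priorities. Section 5 discusses what remains open. All proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Definitions

There are $n\ge3$ individuals. Let $Q$ be an arbitrary set of *conditions*, with a distinguished *benchmark* $q_*$. In HMØ, $Q=A\times[0,1]$ consists of pairs of a health state and a productivity level, and $q_*=(a_*,1)$ is full health with maximal productivity. No structure on $Q$ is used here. Productivity may therefore be unbounded, and a condition may be a whole path of health and productivity, indexed by the fraction of life elapsed.

A *profile* is a pair $(q,t)\in X=Q\times[0,\infty)$, and $\langle t\rangle$ abbreviates $(q_*,t)$. A *distribution* is an element $d=(d_1,\dots,d_n)$ of $X^n$, with $d_i=(q_i,t_i)$. Individual $i$ is a *survivor* if $t_i>0$, and $\nu(d)$ is the number of survivors. For $c>0$, the distribution $cd$ results from multiplying all lifetimes by $c$.

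A preference $\succsim$ is a complete and transitive relation on $X^n$. An *evaluation function* for it is any $E:X^n\to\mathbb R$ such that $d\succsim d'$ if and only if $E[d]\ge E[d']$. It is *measurable* if it is Lebesgue measurable in each lifetime separately. A preference *refines* another if it contains all of that other's strict comparisons. For $t>0$, put $h_\gamma(t)=t^\gamma/\gamma$ if $\gamma\ne0$, and $h_0(t)=\log t$.

**Example 1.** Let $d=(\langle40\rangle,\langle40\rangle,\langle0\rangle)$ and $d'=(\langle10\rangle,\langle10\rangle,(q,1))$. The first distribution has more life years, and the second has more survivors.

### 2.2 Core axioms

The following eight axioms form the set CORE of HMØ. Formal statements are in the Appendix.

- *Anonymity* (ANON): names are irrelevant.
- *Separability* (SEP): unaffected individuals are irrelevant.
- *Social zero condition* (ZERO): the condition attached to a zero lifetime is irrelevant.
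- *Lifetime monotonicity at full health and productivity* (LMFHP): more time at the benchmark is better.
- *Pigou-Dalton transfer at full health and productivity* (PDTFHP): equalizing transfers of time at the benchmark are improvements.
- *Continuity* (CONT): strict rankings survive small changes in productivity and lifetime.
- *Full health and productivity superiority* (FHPS): full health and maximal productivity are weakly best.
- *Positive lifetime desirability* (PLD): no life is worse than a zero lifetime.

Under ANON and SEP, two *lists* of $k\le n$ profiles can be compared by completing both with the same $n-k$ profiles. Entries may be permuted, and common entries may be added or cancelled. This convention is used throughout.

CONT, FHPS and PLD will be dropped. In Section 3 they are replaced by *finite trade-offs*, which says that no condition is infinitely better or infinitely worse than the benchmark.

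**FT:** For each $q\in Q$ there are $s,t,t',t''>0$ such that $\langle s\rangle\succsim(q,1)$ and $[(q,1),\langle t\rangle]\succsim[\langle t'\rangle,\langle t''\rangle]$.

The second comparison allows compensation to go to another person, so $q$ may be worse than death. Let **BASE** consist of ANON, SEP, ZERO, LMFHP, PDTFHP and FT.

CORE implies BASE. Indeed, FHPS gives $\langle1\rangle\succsim(q,1)$. By PLD, ZERO and LMFHP, $[(q,1),\langle1\rangle]\succ[\langle0\rangle,\langle0\rangle]$, and CONT allows both zeros to be replaced by a small positive number.

### 2.3 Baseline structures

HMØ obtain their additive representation from continuity. On benchmark distributions with positive lifetimes, the existence of an evaluation function, however irregular, is enough.

**Theorem 1.** *For a preference on the benchmark distributions with positive lifetimes, the following are equivalent:*

1. *It is represented by $\sum_i g(t_i)$ for some strictly increasing and strictly concave $g:(0,\infty)\to\mathbb R$.*
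2. *It has an evaluation function and satisfies ANON, SEP, LMFHP and PDTFHP.*

## 3 General power evaluation functions

*Time scale independence* requires rankings to be unaffected by a common rescaling of lifetimes.

**TSI:** For all $d,d'\in X^n$ and $c>0$, $d\succsim d'$ if and only if $cd\succsim cd'$.

Let $\gamma\in[-\infty,1]$, and let $\varphi:Q\to\mathbb R$ satisfy $\varphi(q_*)=1$. If $\gamma\le0$, require also that $\varphi>0$. Define the score

$$V(d)=\begin{cases}\ \sum_{t_i>0}\varphi(q_i)\,t_i^\gamma & \text{if } 0<\gamma\le1,\\[2pt] \ \sum_{t_i>0}\log\big(\varphi(q_i)\,t_i\big) & \text{if }\gamma=0,\\[2pt] -\sum_{t_i>0}\big(\varphi(q_i)\,t_i\big)^\gamma & \text{if } -\infty<\gamma<0,\\[2pt] \ \min_{t_i>0}\varphi(q_i)\,t_i & \text{if }\gamma=-\infty,\end{cases}$$

with $V(d)=0$ if there are no survivors. There are two kinds of *power rule*:

- a *plain* rule has $\gamma>0$ and ranks distributions by $V$;
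- a *survival-first* rule has any $\gamma\in[-\infty,1]$ and ranks distributions first by $\nu$ and then by $V$.

The next result assumes no continuity, measurability or representability.

**Theorem 2.** *Every power rule has a refinement satisfying BASE and TSI. Conversely, every preference satisfying BASE and TSI refines a power rule.*

An evaluation function leaves no room for breaking ties.

**Theorem 3.** *The following are equivalent:*

1. *$\succsim$ is a plain power rule with $0<\gamma<1$, or a survival-first power rule with $-\infty<\gamma<1$. That is, it is represented, respectively, by*
$$E[d]=\sum_{i=1}^n\varphi(q_i)\,t_i^\gamma\qquad\text{or by}\qquad E[d]=4\nu(d)+\arctan V(d).$$
2. *$\succsim$ has an evaluation function and satisfies BASE and TSI.*

The characterization of (1) is a special case. CORE implies BASE, and it supplies a measurable evaluation function by Theorem 1 of HMØ. A survival-first rule prefers $(\langle1\rangle,\langle\varepsilon\rangle)$ to $(\langle2\rangle,\langle0\rangle)$ for all $\varepsilon>0$, so it violates CONT. This leaves the plain rules. PLD then gives $\varphi\ge0$, FHPS gives the dominance conditions, and CONT gives continuity of $\varphi$ in productivity.

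Theorem 3 shows that states worse than death need neither a variable population nor a new functional form: they are the conditions with $\varphi(q)<0$ in a plain rule. It also shows that $\gamma\le0$ is compatible with zero lifetimes, provided that survival receives absolute priority. In Example 1, the plain rule with $\gamma=1/2$ prefers $d$ whenever $\varphi(q)<2\sqrt{10}$, whereas every rule with $\gamma\le0$ prefers $d'$.

## 4 Power evaluation functions with priority tiers

This section also drops ZERO, LMFHP, PDTFHP and FT. Apart from ANON, SEP and TSI, only a nontriviality axiom is kept, called *lifetime relevance*.

**LR:** There are $q\in Q$ and $t,t'>0$ such that $(q,t)\succ(q,t')$.

The *type* of a profile $(q,t)$ is $(q,1)$ if $t>0$, and $(q,0)$ otherwise. Let $\Theta=Q\times\{0,1\}$ be the set of types. The *pattern* $\bar x$ of a list $x$ is its list of types. Given $\gamma\in\mathbb R$ and a function $w:Q\to\mathbb R$ that is not identically zero, put

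$$U(x)=\sum_{t_i>0}w(q_i)\,h_\gamma(t_i),\qquad \Phi(\bar x)=\sum_{t_i>0}w(q_i).$$

Take an anonymous and separable ordering $\trianglerighteq$ of $\Theta^m$ with at most countably many indifference classes, called *tiers*. A *tiered power rule* on $X^m$ ranks lists first by the tier of $\bar x$ and then by $U(x)+\Psi(\bar x)$. Here $\Psi:\Theta^m\to\mathbb R$ is symmetric, and:

- if $\gamma\ne0$, then $\Psi=0$;
- if $\gamma=0$, then $\Phi$ is constant on each tier, and for $\pi,\pi'$ in one tier, $\Psi(\pi)-\Psi(\pi')$ is unchanged when a common entry is replaced by another.

The tiers express absolute priorities, such as the priority of survival. They cannot depend on the length of any positive lifetime.

**Theorem 4.** *Every tiered power rule on $X^n$ has a measurable evaluation function and satisfies ANON, SEP, LR and TSI. Conversely, if $\succsim$ has a measurable evaluation function and satisfies these four axioms, then it ranks lists of length $n-1$ by a tiered power rule.*

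Thus a single exponent governs all conditions, even conditions that can never be traded against each other. For instance, adding LMFHP and PDTFHP forces $\gamma<1$. In any condition where more time is worse, $w(q)h_\gamma$ is then strictly convex, so equalizing lifetimes between two survivors in that condition is strictly harmful. Blackorby and Donaldson (1982) meet an analogous conflict for continuous orderings of utility vectors. Theorem 4 shows that discontinuous measurable evaluation functions do not avoid it.

The gap between $n$ and $n-1$ closes when one policymaker evaluates populations of every size. Call a family $(\succsim_n)_{n\ge3}$ *consistent* if $d\succsim_n d'$ is equivalent to $(d,x)\succsim_{n+1}(d',x)$ for all $d,d'\in X^n$ and $x\in X$. Populations of different sizes are never compared.

**Theorem 5.** *For a family $(\succsim_n)_{n\ge3}$ of preferences, the following are equivalent:*

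1. *There are $\gamma$ and $w$ as above, an at most countable totally ordered abelian group $\Gamma$, and functions $k:\Theta\to\Gamma$ and $\psi:\Theta\to\mathbb R$, such that each $\succsim_n$ ranks distributions lexicographically by*
$$\Big(\sum_i k(\bar d_i),\ \ U(d)+\sum_i\psi(\bar d_i)\Big).$$
*If $\gamma\neq0$, then $\psi=0$. If $\gamma=0$, then patterns of equal length with the same sum of $k$ have the same $\Phi$.*
2. *The family is consistent, and each $\succsim_n$ has a measurable evaluation function and satisfies ANON, SEP, LR and TSI.*

One would like the same exact statement for a fixed population. It is false, as are three other natural strengthenings.

**Proposition 1.** *Let $Q=A\times[0,1]$.*

1. *For each $n\ge3$, some preference with a measurable evaluation function satisfies TSI and all of CORE except CONT, but is not a tiered power rule on $X^n$.*
2. *For each $n\ge3$, some preference satisfies TSI and all of CORE except CONT, but neither refines a power rule nor ranks lists of length $n-1$ by a tiered power rule. So FT and the existence of an evaluation function cannot both be dropped.*
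3. *Measurability cannot be dropped from Theorems 4 and 5.*
4. *For $n=2$, even CORE and TSI do not imply the power form.*

Table 1 compares the results. Every row assumes ANON, SEP and TSI.

| Result | CONT, FHPS, PLD | ZERO, LMFHP, PDTFHP | FT | Evaluation function | Conclusion | Range of $\gamma$ |
|---|---|---|---|---|---|---|
| HMØ, Theorem 3 | yes | yes | implied | implied | formula (1) | $(0,1)$ |
| Theorem 2 | no | yes | yes | not assumed | refines a power rule | $[-\infty,1]$ |
| Theorem 3 | no | yes | yes | any | equals a power rule | $(-\infty,1)$ |
| Theorems 4 and 5 | no | no (only LR) | no | measurable | tiered power rule | $\mathbb R$ |

**Table 1: Hypotheses and conclusions.**

## 5 Discussion

The power form owes much less to the core axioms than the derivation of (1) suggests. Given a measurable evaluation function, the common exponent comes from anonymity, separability and time scale independence. The remaining axioms restrict the exponent, the weights and the tiers.

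### 5.1 Limitations

Theorem 2 does not classify the admissible ways of breaking ties. Theorem 4 does not classify the comparisons in which all $n$ individuals are affected; Proposition 1 shows only that they need not follow a tiered rule. In addition, when conditions are paths, TSI stretches each path uniformly. It is then unsuitable if particular ages matter in themselves.

### 5.2 Future research directions

When conditions are paths, the theorems separate the length of a life from its shape, but leave the dependence of $\varphi$ on the shape open. Axioms on trade-offs within a life could determine it. On the empirical side, Theorem 3 has a testable implication: a respondent who accepts its axioms and reveals $\gamma\le0$ must also give absolute priority to the number of survivors.

## 6 Appendix: Proofs of the results

### CORE axioms

**ANON:** Each distribution is indifferent to all its permutations.

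**SEP:** For all $d,d'$ and each set $S$ of individuals, $(d_S,d_{-S})\succsim(d'_S,d_{-S})$ if and only if $(d_S,d'_{-S})\succsim(d'_S,d'_{-S})$.

**ZERO:** $(q,0)\sim(q',0)$ for all $q,q'$.

**LMFHP:** $\langle t\rangle\succ\langle t'\rangle$ if $t>t'\ge0$.

**PDTFHP:** $[\langle t+\tau\rangle,\langle t'-\tau\rangle]\succ[\langle t\rangle,\langle t'\rangle]$ if $0<\tau<(t'-t)/2$.

The last three axioms refer to $Q=A\times[0,1]$.

**CONT:** For each assignment of health states, all weak upper and lower contour sets are closed in productivities and lifetimes.

**FHPS:** $(a_*,p,t)\succsim(a,p,t)$ and $(a,1,t)\succsim(a,p,t)$.

**PLD:** $(a,p,t)\succsim(a,p,0)$.

### Two lemmas

Two published theorems are used.

- Debreu (1960): a continuous separable ordering on a product of $n\ge3$ intervals, in which every coordinate matters, is represented by $\sum_iu_i(t_i)$ with continuous $u_i$. The $u_i$ are unique up to additive constants and a common positive factor.
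- Steinhaus (1920): if $B\subset\mathbb R$ has positive Lebesgue measure, then $B+B$ contains an interval.

As in Debreu's (1954) argument about lexicographic orderings, the proofs also use the fact that a family of disjoint nondegenerate real intervals is at most countable. The first lemma is the classical result of Burk (1936).

**Lemma 1.** *Let a continuous separable ordering on $(0,\infty)^n$ be strictly monotone, in either direction, in each coordinate, and invariant under common rescaling. Then it is represented by $\sum_iw_ih_\gamma(t_i)$ for some $\gamma\in\mathbb R$ and nonzero $w_i$.*

**Proof.** Take Debreu's representation with $u_i(1)=0$. Uniqueness gives $u_i(ct)=\lambda(c)u_i(t)+u_i(c)$. The function $\lambda$ is positive, continuous and multiplicative, so $\lambda(c)=c^\gamma$. If $\gamma=0$, then $u_i$ is a multiple of $\log$. Otherwise, exchanging $c$ and $t$ gives $(c^\gamma-1)u_i(t)=(t^\gamma-1)u_i(c)$, so $u_i$ is a multiple of $t^\gamma-1$. ∎

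Now let $F:(0,\infty)^n\to\mathbb R$ be strictly increasing in each variable and represent a separable ordering. Call $s>0$ *regular for coordinate $i$* if, for each $j\ne i$ and all $0<z<z'$, there is $\delta>0$ such that

$$(s-\delta,z')\succ(s+\delta,z)\quad\text{in coordinates }(i,j). \tag{2}$$

**Lemma 2.** *(a) For each $i$, all but countably many $s$ are regular. (b) If all $s$ are regular for all $i$, then the ordering is continuous.*

**Proof.** (a) By monotonicity it suffices to consider rational $z<z'$. Fix these, $j$, and the other coordinates. The monotone functions $F(\cdot,z')>F(\cdot,z)$ are both continuous outside a countable set, and (2) holds at their common continuity points. Take the union of the exceptional sets over $j,z,z'$.

(b) Write $\mathbf 1$ for a vector of ones. Suppose first that $x\succ y$ and $x_j=y_j$ for some $j$. By separability, $(x_{-j},z)\succ(y_{-j},z)$ for all $z$. Choose a continuity point $z$ of $F(y_{-j},\cdot)$. Then $(x_{-j},z)\succ(y_{-j},z')$ for some $z'>z$.

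Fix $z''\in(z,z')$ and divide each of $[z,z'']$ and $[z'',z']$ into $n-1$ pieces. Apply (2) to each piece, using each coordinate $i\neq j$ once in each interval. For small $\delta$ this gives

$$(x_{-j}-\delta\mathbf 1,z'')\succ(x_{-j},z)\succ(y_{-j},z')\succ(y_{-j}+\delta\mathbf 1,z'').$$

By separability, $z''$ can be replaced by $x_j=y_j$ in the comparison of the outer terms. Fix $i\ne j$. Regularity of $x_j$ gives $\delta'\in(0,\delta/2)$ such that

$$(x_j-\delta',\,x_i-\delta/2)\succ(x_j,\,x_i-\delta),\qquad (y_j,\,y_i+\delta)\succ(y_j+\delta',\,y_i+\delta/2).$$

Hence $x-\delta'\mathbf 1\succ y+\delta'\mathbf 1$. Since $n\ge3$, the ordering of any two coordinates is therefore continuous.

Now let $x\succ y$ have no common coordinate. If $x_i>y_i$ for all $i$, the comparison clearly survives small perturbations. Otherwise $x_i>y_i$ and $x_j<y_j$ for some $i,j$. Both $(x_i,x_j)$ and $(y_i,y_j)$ are ranked strictly between $(y_i,x_j)$ and $(x_i,y_j)$. Join the latter two points by the two-segment path through $(y_i,y_j)$. By connectedness, this path contains a point indifferent to $(x_i,x_j)$. So some $x'\sim x$ shares a coordinate with $y$. The path through $(x_i,x_j)$ likewise gives some $y'\sim y$ sharing a coordinate with $x$.

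By the first case, $x\succ y+\delta\mathbf 1$ and $x-\delta\mathbf 1\succ y$ for small $\delta$. By monotonicity, all strict contour sets are open. ∎

### Proof of Theorem 1

Statement 1 clearly implies statement 2. For the converse, identify benchmark profiles with their lifetimes. Fix $s>0$ and $z<z'$. By Lemma 2(a), some $y<s$ is regular. For small $\delta$, regularity and then PDTFHP give

$$(y-\delta,\,s-\delta,\,z')\succ(y+\delta,\,s-\delta,\,z)\succ(y-\delta,\,s+\delta,\,z).$$

Cancelling $y-\delta$ shows that $s$ is regular.

By Lemma 2(b) and Debreu's theorem, the preference is represented by $\sum_iu_i(t_i)$ with continuous, strictly increasing $u_i$. By ANON they differ by constants, so they can all be taken equal to one function $g$. For $a<b$, PDTFHP makes $\tau\mapsto g(a+\tau)+g(b-\tau)$ strictly increasing on $[0,(b-a)/2)$. Thus $2g(\frac{a+b}2)>g(a)+g(b)$, and the continuous function $g$ is strictly concave. ∎

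### Proof of Theorem 2

A power rule with $-\infty<\gamma<1$ satisfies the axioms itself. ANON, SEP, ZERO, LMFHP and TSI are immediate from the formulas. A Pigou-Dalton transfer raises either $\nu$ in a survival-first rule, or $V$ by strict concavity. FT holds with $s,t$ large and $t',t''$ small. For $\gamma=1$, break ties by $\sum_i\sqrt{t_i}$. For $\gamma=-\infty$, use the leximin ordering of the vectors $(\varphi(q_i)t_i)_i$. Both refinements satisfy BASE and TSI.

For the converse, assume BASE and TSI.

**Step 1.** *There is $\gamma\in[-\infty,1]$ such that, on benchmark lists with positive lifetimes, $\succsim$ refines the ranking by $\sum_ih_\gamma(t_i)$, or by $\min_it_i$ if $\gamma=-\infty$.*

Identify benchmark profiles with their lifetimes. In this step, intervals are compact and nondegenerate subsets of $(0,\infty)$, and an interval is *around* each of its interior points. Say that $[b,b']$ *outweighs* $[a,a']$ if $(a,b')\succ(a',b)$.

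This relation is preserved by enlarging $[b,b']$, by shrinking $[a,a']$, and by rescaling both. It is also transitive. If $[e,e']$ outweighs $[b,b']$, which outweighs $[a,a']$, then

$$(a,b,e')\succ(a,b',e)\succ(a',b,e),$$

and $b$ cancels.

Let $R$ be the set of $\lambda>0$ such that every interval around $\lambda$ outweighs some interval around $1$. By rescaling and transitivity, $R$ is closed under multiplication. By PDTFHP, it contains $(0,1)$. So either $R$ contains no number above $1$, or $R=(0,\infty)$.

*Case 1: $R$ contains no number above $1$.* The following equity property, in the style of Hammond (1976), then holds:

$$(a',b)\succ(a,b')\quad\text{whenever } a<a' \text{ and } a<b. \tag{3}$$

This is clear if $b'\le b$. Otherwise fix $y\in(a,\min\{a',b\})$. For each $z\in[b,b']$ we have $z/y\notin R$, so some interval $J_z$ around $z$ outweighs no interval around $y$. Let $J_z'$ be an interval around $z$ inside the interior of $J_z$. For $y'$ near $y$ we have $J'_z\subset(y'/y)J_z$, so $J'_z$ outweighs no interval around $y'$.

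By compactness, there are a partition $b=b_0<\dots<b_k=b'$ and a neighbourhood $Y\subset(a,a')$ of $y$ such that no piece of the partition outweighs any interval contained in $Y$. Choose $a_0<\dots<a_k$ with $[a_0,a_k]\subset Y$. Then

$$(a',b)\succ(a_k,b_0)\succsim(a_{k-1},b_1)\succsim\dots\succsim(a_0,b_k)\succ(a,b'),$$

which proves (3).

Now let $t,t'$ be lists of length $m\ge2$ with $t'_1<\min_it_i$. Raise $t'_1$ to $\min_it_i$ in $m-1$ steps, and at each step replace one further $t'_j$ by $t_j$. By (3) each step is a strict improvement, and the final list is no better than $t$. So $t\succ t'$. For $m=1$ this is LMFHP. Thus the claim holds with $\gamma=-\infty$.

*Case 2: $R=(0,\infty)$.* By rescaling, every interval outweighs some interval around any given point. Following Roberts (1980), define on $(0,\infty)^n$

$$W(t)=\sup\{s>0: t\succsim(s,\dots,s)\}.$$

This function is positive, finite, symmetric, nondecreasing and homogeneous of degree one. It is therefore continuous. Also, $W(t)>W(t')$ implies $t\succ t'$.

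The function $W$ is strictly increasing in each variable. To see this, let $t^+$ result from raising $t_1$, and divide the increment into $n$ pieces. Exchange the top $n-1$ pieces, one at a time, for small gains to individuals $2,\dots,n$ that those pieces outweigh. This gives $t^+\succ ct$ for some $c>1$, so $W(t^+)\ge cW(t)$.

The ordering represented by $W$ is separable. Let $s,s'$ have length $n-1$, and suppose $W(s,z)>W(s',z)$. By continuity, $W(cs,z)>W(s',z)$ for some $c<1$. Hence $(cs,z')\succ(s',z')$ for every $z'$, by SEP, and

$$W(s,z')>W(cs,z')\ge W(s',z').$$

So strict comparisons, and hence also ties, are independent of a common coordinate.

Lemma 1 now applies. The weights are positive by monotonicity and equal by symmetry, and PDTFHP excludes $\gamma>1$. Shorter lists are covered by adding common entries.

**Step 2.** *The theorem holds if $\gamma\le0$.*

Put $\varphi(q)=\inf\{s>0:\langle s\rangle\succsim(q,1)\}$, which is finite by FT. If $\varphi(q)=0$, then FT gives $[\langle\varepsilon\rangle,\langle t\rangle]\succsim[\langle t'\rangle,\langle t''\rangle]$ for all $\varepsilon>0$. As $\gamma\le0$, this contradicts Step 1. So $\varphi>0$, and clearly $\varphi(q_*)=1$. By TSI and LMFHP,

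$$\langle(1+\varepsilon)\varphi(q)t\rangle\succ(q,t)\succ\langle(1-\varepsilon)\varphi(q)t\rangle\qquad(t>0,\ 0<\varepsilon<1).$$

Suppose the survival-first rule ranks $d$ above $d'$. Cancel the zero lifetimes of $d$ against zero lifetimes of $d'$. Replace the survivors of $d$ by the lower bounds just displayed, the survivors of $d'$ by the upper bounds, and any remaining zero lifetime of $d'$ by $\langle\varepsilon\rangle$. For small $\varepsilon$, Step 1 ranks the first resulting list above the second. Hence $d\succ d'$.

From now on let $\gamma>0$, and write $\rho(r)=\langle r^{1/\gamma}\rangle$ for $r>0$.

**Step 3.** *Construction of the rule.*

Let $x,x'$ be profiles. If $(x,\rho(r))\succsim(x',\rho(r'))$ and $s'-s<r'-r$, then Step 1 gives

$$(x,\rho(s),\rho(r'))\succ(x,\rho(r),\rho(s'))\succsim(x',\rho(r'),\rho(s')),$$

so $(x,\rho(s))\succ(x',\rho(s'))$. Thus there is a unique $\Delta(x,x')\in[-\infty,\infty]$ such that

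$$(x,\rho(r))\succ(x',\rho(r'))\ \text{ if } r'-r<\Delta(x,x'),\qquad (x,\rho(r))\prec(x',\rho(r'))\ \text{ if } r'-r>\Delta(x,x'). \tag{4}$$

Clearly $\Delta(x',x)=-\Delta(x,x')$. Moreover, $\Delta(x,x'')=\Delta(x,x')+\Delta(x',x'')$ whenever the sum is defined. Indeed, if $e<\Delta(x,x')$ and $e'<\Delta(x',x'')$, then for large $r$

$$(x,\rho(r))\succ(x',\rho(r+e))\succ(x'',\rho(r+e+e')).$$

This gives one inequality, and antisymmetry gives the other.

By Step 1, $\Delta(\rho(r),\rho(r'))=r-r'$. So the *value* $u(x)=\Delta(x,\rho(r))+r$ is independent of $r$, and $\Delta(x,x')=u(x)-u(x')$ when at least one of the two values is finite. TSI gives $u(cx)=c^\gamma u(x)$.

The two parts of FT give $u(q,1)<\infty$ and $u(q,1)>-\infty$. Put $\varphi(q)=u(q,1)$. Then $\varphi(q_*)=1$, and $u(q,t)=\varphi(q)t^\gamma$ for $t>0$. By ZERO, all zero lifetimes have one value $u_0$. It satisfies $u_0=c^\gamma u_0$, and $u_0\le0$ by LMFHP. So $u_0$ is $0$ or $-\infty$. Take the plain rule in the first case and the survival-first rule in the second.

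**Step 4.** *If the rule ranks $d$ above $d'$ and they share a profile, then $d\succ d'$.*

Cancel the shared profile. In the survival-first case, also cancel the remaining zero lifetimes of $d$ against zero lifetimes of $d'$. This leaves lists $x,x'$ of length at most $n-1$ with $\sum_i\Delta(x_i,x_i')>0$, where no term is $-\infty$. Choose real numbers $e_i<\Delta(x_i,x'_i)$ with sum zero.

Append $\rho(r)$ to $x$, with $r$ large. For each $i$ in turn, replace $x_i$ by $x'_i$ and add $e_i$ to the argument of $\rho$. By (4), each change is strictly for the worse. The final list is $(x',\rho(r))$, so $x\succ x'$.

**Step 5.** *The same holds if they share no profile.*

It suffices to find $d''$ that shares a profile with each of $d,d'$ and that the rule ranks strictly between them.

Suppose first that all values in $d$ and $d'$ are finite. The set of finite values contains $(0,\infty)$ and is closed under multiplication by positive numbers. So it contains every nonzero number lying between two of its elements. Put $e_i=u(d_i)-u(d'_i)$, so that $\sum_ie_i>0$. If all $e_i>0$, replace $d_1$ by $d'_1$. Otherwise pick $i,j$ with $e_i>0\ge e_j$, and modify $d$ as follows.

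- If $e_i+e_j>0$, give $j$ the profile $d'_j$, and give $i$ a profile of value $u(d_i)+e_j-\varepsilon$.
- If $e_i+e_j\le0$, give $i$ the profile $d'_i$, and give $j$ a profile of value $u(d_j)+e_i-\varepsilon$.

For small $\varepsilon>0$, the required value is nonzero and lies between that individual's values in $d$ and $d'$. So such a profile exists. Then $V(d'')=V(d)-\varepsilon>V(d')$, and $d''$ still shares a profile with $d$ because $n\ge3$.

If some value is infinite, the rule is survival-first and $d'$ contains a zero lifetime. If $d$ does too, ZERO and Step 4 apply. Otherwise, say $d'_1$ has zero lifetime. Then $d''=(d'_1,\rho(r),d_3,\dots,d_n)$ works for large $r$. ∎

### Proof of Theorem 3

The rules in statement 1 satisfy the axioms, as shown above. The displayed functions represent them, because the range of $\arctan$ has length less than $4$.

For the converse, let $E$ represent $\succsim$. By Theorem 2, $\succsim$ refines a power rule. Suppose the rule ties $d$ and $d'$. The claim is that $d\sim d'$.

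Assume first that $c\mapsto V(cd)$ is injective. If $d\succ d'$, then by TSI the intervals $[E[cd'],E[cd]]$, for $c>0$, are nondegenerate. They are pairwise disjoint, because the rule ties $cd$ with $cd'$ and strictly ranks different values of $c$. There are uncountably many of them, which is impossible. By symmetry, $d\sim d'$.

For $\gamma\le0$, injectivity fails only when there are no survivors, and then ZERO applies. For $\gamma>0$, it fails only when $V(d)=V(d')=0$. In that case, if $d$ and $d'$ share a profile, replace it in both by a benchmark profile that makes the score nonzero. The previous paragraph and SEP give $d\sim d'$. With ZERO, this also covers survival-first ties involving a zero lifetime.

So assume that all values $u(d_i)$ and $u(d'_i)$ are finite. If all are zero, pass from $d$ to $d'$ one individual at a time. Otherwise some value is negative, so every nonzero real number is the value of a profile. Choose $\varepsilon$ such that

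$$u(d_2)+\varepsilon,\qquad u(d_3)-\varepsilon,\qquad u(d_1)+u(d_2)+\varepsilon-u(d'_1)$$

are all nonzero, and let $y,y',y''$ be profiles with these values. In the sequence

$$d,\qquad(d_1,y,y',d_4,\dots,d_n),\qquad(d'_1,y'',y',d_4,\dots,d_n),\qquad d',$$

consecutive terms are tied by the rule and share a profile. Hence $d\sim d'$.

Thus $\succsim$ equals the rule. Finally, PDTFHP excludes $\gamma=1$, and LMFHP excludes $\gamma=-\infty$. ∎

### Proof of Theorem 4

A tiered power rule satisfies ANON, SEP and LR by construction. Rescaling by $c$ preserves patterns. It multiplies $U$ by $c^\gamma$ if $\gamma\ne0$, and adds $\Phi\log c$ to $U$ if $\gamma=0$. So TSI holds.

To obtain an evaluation function, enumerate the tiers as $T_1,T_2,\dots$, and let $s_k$ be the sum of $2^{-l}$ over the tiers $T_l$ below $T_k$. On $T_k$, compose $U+\Psi$ with an increasing homeomorphism from $\mathbb R$ onto $(s_k,s_k+2^{-k})$. The resulting function is measurable and represents the rule.

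For the converse, let $E$ be a measurable evaluation function.

**Step 1.** *For each $q$, the ranking of the profiles $(q,t)$ with $t>0$ is strictly increasing, strictly decreasing or constant in $t$.*

The sets $P=\{s:(q,e^s)\succ(q,1)\}$ and $H=\{s:(q,e^s)\sim(q,1)\}$ are measurable. By TSI, the comparison of $(q,e^s)$ with $(q,e^{s'})$ depends only on $s-s'$. So $H$ is a group, $P$ is closed under addition, and $P,H,-P$ partition $\mathbb R$.

If $H$ has positive measure, Steinhaus's theorem gives $H=\mathbb R$. Otherwise $P$ has positive measure, so it contains an interval and hence a half-line. If this half-line is unbounded above, every $s>0$ has a positive integer multiple in $P$. Then $s\notin H\cup(-P)$, so $P=(0,\infty)$. In the other case, $P=(-\infty,0)$.

Call $q$ *active* in the two strictly monotone cases. By LR, there is an active condition $q_0$.

**Step 2.** *There are $\gamma$ and $w$ such that any two distributions with the same pattern are ranked by $U$.*

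Fix active conditions $q_1,\dots,q_n$, and consider positive lifetimes. Use $t_i$ as the $i$th coordinate if $q_i$ is increasing, and $1/t_i$ otherwise. Then $E$ is strictly increasing in each coordinate. By TSI, the set of regular points of each coordinate is invariant under rescaling. It is nonempty by Lemma 2(a), so it is all of $(0,\infty)$. By Lemmas 2(b) and 1, lifetimes are ranked by some function $\sum_iw_ih_\gamma(t_i)$.

The marginal rate of substitution between $t_i$ and $t_j$ is $(w_i/w_j)(t_i/t_j)^{\gamma-1}$. By ANON and SEP, both $\gamma$ and $w_i/w_j$ are therefore determined by the pair $(q_i,q_j)$. Two assignments of conditions that differ in one position share a pair, so $\gamma$ is the same for all assignments.

Put $w(q_0)=\pm1$ according to the direction of monotonicity. For active $q$, let $w(q)/w(q_0)$ be the ratio of weights for the pair $(q,q_0)$. The assignment $(q,q',q_0,\dots,q_0)$ shows that the ratio for $(q,q')$ is $w(q)/w(q')$. Put $w(q)=0$ for inactive $q$.

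Within any pattern, the entries that are inactive or have zero lifetime can be made equal in the two distributions. They can then be replaced by common active entries. This proves the step.

The hypotheses and the conclusion are both invariant under reversing the preference. So we may assume that $U(q_0,t)$, for $t>0$, ranges over $(0,\infty)$ if $\gamma\ne0$. It ranges over $\mathbb R$ if $\gamma=0$. Let $\rho(r)$ now denote the survivor's profile with condition $q_0$ and $U=r$. For $\pi\in\Theta^{n-1}$, put

$$F_\pi(v)=E[x,\rho(r)],\qquad\text{where }\bar x=\pi\text{ and }U(x)+r=v.$$

By Step 2, $F_\pi$ is well defined and strictly increasing. If $\gamma=0$, it is defined on $\mathbb R$. If $\gamma\ne0$, it is defined for all $v>0$, since rescaling makes $|U(x)|$ arbitrarily small; only those $v$ are used. Below, $x$ and $x'$ are lists with patterns $\pi$ and $\pi'$.

**Step 3.** *Construction of the tiers when $\gamma\ne0$.*

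Define $\pi\trianglerighteq\pi'$ to mean that $F_\pi(v)>F_{\pi'}(v')$ whenever $v>v'>0$. This relation is anonymous, and inserting a number between $v$ and $v'$ shows that it is transitive. If it fails for $(\pi,\pi')$, then TSI gives $\lambda>1$ such that

$$F_\pi(\lambda v)\le F_{\pi'}(v)\quad\text{for all }v>0. \tag{5}$$

This implies $\pi'\trianglerighteq\pi$, so the relation is complete. It also implies $x'\succ x$: append $\rho(r)$ to both lists, with $r$ so large that $0<U(x)+r<\lambda(U(x')+r)$.

Suppose $\pi$ and $\pi'$ are in the same tier. If $U(x)>U(x')$, appending a large $\rho(r)$ shows that $x\succ x'$. If $U(x)=U(x')$, choose $r>0$ so that $v=U(x)+r$ is a positive continuity point of $F_\pi$. For small $\varepsilon>0$,

$$F_\pi(v-\varepsilon)<F_{\pi'}(v)<F_\pi(v+\varepsilon).$$

Hence $F_\pi(v)=F_{\pi'}(v)$, and $x\sim x'$. So lists are ranked first by tier and then by $U$.

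For separability, suppose that $\pi,\pi'$ have a common entry and that $F_\pi(v)\le F_{\pi'}(v')$ for some $v>v'>0$. Realize this comparison with lists that have the same profile $y$ in that entry, and in which $|U|$ is very small for every entry. Replace $y$ in both by a profile $y'$ of any other type, with $|U(y')|$ very small. By SEP the comparison is preserved. Both $v$ and $v'$ shift by $U(y')-U(y)$ and stay positive. So $\trianglerighteq$ fails for the new pair of patterns too, as required.

**Step 4.** *Construction of the tiers when $\gamma=0$.*

The comparison of $F_\pi(v)$ with $F_{\pi'}(v')$ depends only on $v'-v$. If neither pattern has an active survivor, this follows from TSI. Otherwise, choose $x,x'$ so that $U(x')-U(x)$ is the given difference. As $r$ varies, $(U(x)+r,U(x')+r)$ runs over all pairs with that difference, and by SEP the comparison is always that of $x$ with $x'$.

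So there is $\Delta(\pi,\pi')\in[-\infty,\infty]$ such that $F_\pi(v)>F_{\pi'}(v')$ if $v'-v<\Delta(\pi,\pi')$, with the reverse inequality if $v'-v>\Delta(\pi,\pi')$. Taking $v$ to be a continuity point of $F_\pi$ shows that equality holds when $v'-v=\Delta(\pi,\pi')$. Consequently,

$$x\succsim x'\iff U(x')-U(x)\le\Delta(\pi,\pi').$$

As in Step 3 of the proof of Theorem 2, $\Delta$ is antisymmetric, and additive along chains whenever the sum is defined. It is unchanged by permuting either pattern. By SEP it is also unchanged by replacing a common entry, since this shifts $v$ and $v'$ equally. So the relation $\pi\trianglerighteq\pi'$, defined by $\Delta(\pi,\pi')>-\infty$, is an anonymous separable ordering.

Fix a pattern $\pi_0$ in each tier, and put $\Psi(\pi)=\Delta(\pi,\pi_0)$ on that tier. Within tiers, $\Delta(\pi,\pi')=\Psi(\pi)-\Psi(\pi')$. Finally, rescale an indifference $F_\pi(v)=F_{\pi'}(v')$ by $c$. This changes $v'-v$ by $(\Phi(\pi')-\Phi(\pi))\log c$. By TSI the change must be zero, so $\Phi$ is constant on tiers.

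**Step 5.** *There are at most countably many tiers.*

The ordering $\trianglerighteq$ induces an ordering of single types, and replacing a type by an equivalent one preserves the tier. So it suffices to count classes of types. To each type $\theta$ attach the nondegenerate interval with endpoints

$$E[\theta,\rho(1),\rho(1),\dots,\rho(1)]\quad\text{and}\quad E[\theta,\rho(2),\rho(1),\dots,\rho(1)].$$

Since $n\ge3$, the last individual has the same profile in all these distributions. By Steps 3 and 4, inequivalent types therefore receive disjoint intervals. ∎

### Proof of Theorem 5

A family as in statement 1 is consistent and consists of tiered power rules. So statement 2 follows from Theorem 4.

For the converse, Theorem 4 and consistency show that lists of each length $m\ge2$ are ranked by a tiered power rule. These rules share $\gamma$ and $w$, which were constructed from two-person comparisons. Let $q_0$ be active, put $\theta_0=(q_0,1)$, and let $\rho(r)$ be the survivor's profile with condition $q_0$ and $U=r$.

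For patterns $\pi,\pi'$ of equal length, set $\Delta(\pi,\pi')=+\infty$ or $-\infty$ if $(\pi,\theta_0)$ is in a higher or lower tier than $(\pi',\theta_0)$. Otherwise set $\Delta(\pi,\pi')=\Psi(\pi,\theta_0)-\Psi(\pi',\theta_0)$. Then

$$(x,\rho(r))\succsim(x',\rho(r'))\iff U(x')-U(x)+r'-r\le\Delta(\bar x,\bar x'). \tag{6}$$

Since $r'-r$ takes all real values, (6) determines $\Delta$. By ANON and consistency, $\Delta$ is therefore unchanged by permuting a pattern or appending a common type.

Let $G$ be the group of finite integer combinations of types whose coefficients sum to zero. By the last paragraph, $\Delta(\pi,\pi')$ depends only on $z=\sum_i\pi_i-\sum_i\pi'_i\in G$. Write it as $\Delta(z)$. Then $\Delta(-z)=-\Delta(z)$. Comparing $(\pi,\sigma)$, $(\pi',\sigma)$ and $(\pi',\sigma')$ shows that $\Delta(z+z')=\Delta(z)+\Delta(z')$ whenever the sum is defined.

Hence $C=\{z:\Delta(z)\text{ is finite}\}$ is a subgroup. The quotient $\Gamma=G/C$ is totally ordered by declaring positive the classes on which $\Delta=+\infty$. Let $k(\theta)$ be the class of $\theta-\theta_0$. These classes generate $\Gamma$. There are at most countably many of them, since $k(\theta)=k(\theta')$ when $(\theta,\theta_0)$ and $(\theta',\theta_0)$ share a tier. So $\Gamma$ is at most countable.

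If $\gamma\ne0$, then $\Delta$ vanishes on $C$; put $\psi=0$. If $\gamma=0$, extend the homomorphism $\Delta:C\to\mathbb R$ to $G$, which is possible because $\mathbb R$ is divisible. Let $\psi(\theta)$ be the value of the extension at $\theta-\theta_0$. In this case $z\in C$ implies $\Phi(\pi)=\Phi(\pi')$, since $\Phi$ is constant on tiers. In both cases, taking $r=r'$ in (6) gives statement 1. ∎

### Proof of Proposition 1

Throughout, $q$ is a fixed condition with productivity below $1$.

**1.** Give index $0$ to a zero lifetime, index $1$ to a survivor with $p<1$, and index $n$ to a survivor with $p=1$. Let $K(d)$ be the sum of the indices. Rank first by $K$ and then by $\lambda(d)\sum_i\sqrt{t_i}$, where $\lambda(d)=2$ if all indices equal $1$, and $\lambda(d)=1$ otherwise. The function $4K+\arctan(\lambda\sum_i\sqrt{t_i})$ is a measurable evaluation function.

The only distinct multisets of $n$ indices with equal sums are $\{1,\dots,1\}$ and $\{n,0,\dots,0\}$. Distributions of these two kinds share no profile. So distributions that share a profile are ranked lexicographically by $(K,\sum_i\sqrt{t_i})$. This gives SEP, ZERO, LMFHP, PDTFHP, FHPS and PLD. ANON and TSI are clear.

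If this were a tiered power rule on $X^n$, comparisons within patterns would force $\gamma=1/2$ and a constant $w$. Indifferent distributions would then have equal $\sum_i\sqrt{t_i}$. But

$$((q,1),\dots,(q,1))\sim(\langle4n^2\rangle,\langle0\rangle,\dots,\langle0\rangle),$$

and the two sums are $n$ and $2n$.

**2.** Rank lexicographically by $\nu$, the number of survivors with $p_i=1$, $\sum_{p_i<1}t_i^{1/3}$, and $\sum_{p_i=1}t_i^{1/2}$. Each criterion is additive, and the stated axioms are immediate. Two-person comparisons use two different exponents, which no tiered power rule does. Moreover, every power rule ranks $[(q,1),\langle t\rangle]$ above $[\langle\varepsilon\rangle,\langle\varepsilon\rangle]$ for large $t$ and small $\varepsilon>0$. This preference does the opposite.

**3.** Using a Hamel basis, take a nonzero additive function $L$ from $\mathbb R$ to the rationals. For every $n$, rank lexicographically by $\nu$, $\sum_{t_i>0}L(\log t_i)$ and $\sum_i\sqrt{t_i}$. The family is consistent and satisfies ANON, SEP, LR and TSI. The first two criteria take countably many values, so the construction at the start of the proof of Theorem 4 gives an evaluation function. But $L$ is not monotone, so the ranking of one person's positive lifetimes is not monotone. Under a tiered power rule it would be.

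**4.** The function $E[d]=t_1+t_2+\sqrt{t_1t_2}$ satisfies CORE and TSI. In particular, SEP follows from strict monotonicity when $n=2$. With $y=\sqrt{t_2/t_1}$, its marginal rate of substitution is $y(2+y)/(2y+1)$, which is not a power of $y$. ∎
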